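\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\CO}{\mathcal{O}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\hgt}{ht}
\numberwithin{equation}{section}

\begin{document}

\title[Poisson structures on Hermitian symmetric spaces]
{Poisson structures on Hermitian symmetric spaces and Bondal's conjecture}
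\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the holomorphic Poisson structures on a Hermitian symmetric space of
compact type in terms of Lagrangian subalgebras of the loop algebra, provided that no
irreducible factor is a projective space, a quadric or a Grassmannian of two-planes.
As an application, we prove Bondal's conjecture on degeneracy loci for every Poisson
structure on these manifolds.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Holomorphic Poisson structures on projective manifolds are the first order data of
noncommutative deformations, and they appear naturally in the theories of quantum
groups, integrable systems and moduli of bundles; see \cite{Dri86,Bon93,Pol97,FO98}.
The Jacobi identity is a heavily overdetermined equation, so a Poisson tensor looks very
different from a general bi-vector field. One of the basic problems of the subject is to
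understand this difference along the loci where the rank drops.
In this paper we study it for Grassmannians and other Hermitian symmetric spaces.

Let $X$ be a complex projective manifold of dimension $n$, and let
$\pi\in H^{0}(X,\wedge^{2}\T_{X})$ be a Poisson structure. For $k\geq 0$, the
\emph{degeneracy locus}
$$
D_{2k}(\pi):=\{x\in X\mid \mathrm{rank}\,\pi_{x}\leq 2k\}
$$
is the union of the symplectic leaves of dimension at most $2k$.
The expected codimension of such a skew-symmetric degeneracy locus is
$\binom{n-2k}{2}$. In 1993, Bondal predicted that on a Fano manifold these loci are much
larger.

\begin{conj}[Bondal \cite{Bon93}]
Let $\pi$ be a Poisson structure on a Fano manifold $X$ of dimension $n$.
If $0\leq 2k<n$, then $D_{2k}(\pi)$ has an irreducible component of dimension at least
$2k+1$.
\end{conj}

For the first locus where the rank drops, the bound is due to Polishchuk \cite{Pol97};
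see also Beauville \cite{Bea11}. Gualtieri and Pym \cite{GP13} proved it for $D_{n-4}$
when $n$ is even. Recently, Druel, Pereira, Pym and Touzet \cite{DPPT26} proved it for
$D_{n-5}$ when $n$ is odd, which completes the proof for $n\leq 5$.
Further partial bounds are given in \cite{Aza26}.
The difficulty in descending to the deeper loci is that they are singular, and that their
symplectic leaves need not be algebraic.

We say that a Hermitian symmetric space of compact type is \emph{admissible} if none of
its irreducible factors is a projective space, a quadric or a Grassmannian $\Gr(2,N)$.
Thus the admissible spaces are the finite products of the following Fano manifolds:
\begin{itemize}
\item the Grassmannians $\Gr(d,N)$ with $3\leq d\leq N-3$;
\item the Lagrangian Grassmannians $\mathrm{LG}(N,2N)$ with $N\geq 3$;
\item the spinor varieties $\mathrm{OG}(N,2N)$ with $N\geq 5$;
\item the Cayley plane $E_{6}/P_{1}$ and the Freudenthal variety $E_{7}/P_{7}$.
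\end{itemize}
In particular, every irreducible space of rank at least three is admissible.
Our first result establishes the conjecture for these manifolds, for all $k$ and with no
assumption on the Poisson structure.

\begin{thm}\label{main-thm}
Let $X$ be an admissible Hermitian symmetric space of dimension $n$, and let $\pi$ be a
holomorphic Poisson structure on $X$. Then
$$
\dim D_{2k}(\pi)\geq 2k+1
$$
whenever $0\leq 2k<n$. More precisely, the Zariski closure of every symplectic leaf of
dimension greater than $2k$ meets $D_{2k}(\pi)$ in a set of dimension at least $2k+1$.
\end{thm}

The proof rests on a classification. Write $X=G/P$, where $G$ is semisimple of adjoint
type with Lie algebra $\g$ and Killing form $\kappa$. The loop algebra $\g((u))$ carries
the invariant pairing $\mathrm{Res}_{u=0}\,\kappa(a,b)\,du$.
Let $\mathcal{W}(\g)$ be the set of Lagrangian subalgebras $W\subset\g((u))$ such that
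$$
\g((u))=\g[[u]]\oplus W.
$$
These subalgebras encode the skew-symmetric formal solutions of the classical
Yang--Baxter equation with spectral parameter whose pole on the diagonal is the standard
one; see \cite{BD82,Dri86,Abe21}. The congruence subgroup
$G_{1}:=\ker\big(G(\C[[u]])\to G\big)$ acts on $\mathcal{W}(\g)$.
The constant term of the solution attached to $W$ lies in $\wedge^{2}\g$ and so defines
a bi-vector field $\pi_{W}$ on $X$.

\begin{thm}\label{main-thm-2}
Let $X=G/P$ be an admissible Hermitian symmetric space. Then $W\mapsto\pi_{W}$ induces a
bijection
$$
\mathcal{W}(\g)/G_{1}\stackrel{\simeq}{\longrightarrow}
\{\textup{holomorphic Poisson structures on }X\}.
$$
\end{thm}

It is classical that a Manin triple gives Poisson structures on varieties of Lagrangian
subalgebras, with leaves governed by intersections of orbits; see Evens--Lu \cite{EL01},
Lu--Yakimov \cite{LY08} and, for the affine Grassmannian, \cite{KWWY14}.
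The point of Theorem \ref{main-thm-2} is that \emph{every} Poisson structure on $X$
arises in this way. We deduce that all leaves are algebraic up to global Poisson vector
fields (Proposition \ref{prop-closure}). This step is modelled on the description of the
leaves of elliptic Poisson structures by isomorphism classes of bundles \cite{FO98}.
A minimal leaf closure then carries an invariant transverse volume form, and a
cohomological obstruction from \cite{DPPT26} forces its boundary to be large.

We stress that Bondal's conjecture for an arbitrary Fano manifold is not proved here,
and that we do not treat the three excluded families.
Some restriction in Theorem \ref{main-thm-2} is necessary; see Example \ref{ex-gr2}.

The paper is arranged as follows.
In \S\,\ref{prelim}, we collect facts on symplectic leaves, Hermitian symmetric spaces
and loop algebras.
In \S\,\ref{comparison}, we compare polyvector fields on $X$ with Lie algebra cohomology.
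Theorem \ref{main-thm-2} is proved in \S\,\ref{lagrangian} and Theorem \ref{main-thm} in
\S\,\ref{leaves}. Examples are discussed in \S\,\ref{examples}, and
Appendix \ref{appendix} records the root data used in \S\,\ref{comparison}.

\section{Preliminaries}\label{prelim}

This section fixes the notation and states the results from the literature on which we
rely.

\subsection{Symplectic leaves}

Let $(X,\pi)$ be a projective Poisson manifold. We write
$\F_{x}:=\pi^{\sharp}(T_{x}^{\ast}X)$ for the tangent space of the symplectic leaf through
$x$, and $H_{f}:=\pi^{\sharp}(df)$ for the Hamiltonian vector field of a local function
$f$. Let $\fh$ be the space of global holomorphic vector fields $a$ with $L_{a}\pi=0$, and
put $\fh(x):=\{a(x)\mid a\in\fh\}$.

\begin{lem}\label{lem-leaf}
Let $S$ be a symplectic leaf with Zariski closure $Y$.
\begin{itemize}
\item[(i)] $Y$ is irreducible, and every non-empty open subset of $S$ is Zariski dense in
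$Y$.
\item[(ii)] $Y$ and its singular locus are unions of leaves.
\item[(iii)] If $a\in\fh$ and $\psi_{t}$ is the local flow of $H_{f}$, then
$d\psi_{t}(a(x))-a(\psi_{t}(x))\in\F_{\psi_{t}(x)}$.
\end{itemize}
\end{lem}

\begin{proof}
Since $S$ is a connected complex manifold mapping holomorphically to $X$, (i) follows from
the identity theorem. For a regular function $f$ on an affine open set, the field $H_{f}$
is tangent to $S$, so it preserves the ideal of $Y$. Its flow therefore preserves $Y$ and
the singular locus of $Y$. Such fields span $\F_{x}$ at each point, which gives (ii).
Finally, $\frac{d}{dt}\psi_{t}^{\ast}a=\psi_{t}^{\ast}[H_{f},a]=-\psi_{t}^{\ast}H_{a(f)}$
is tangent to the leaves, which gives (iii).
\end{proof}

\subsection{Hermitian symmetric spaces}

A Hermitian symmetric space of compact type is a flag manifold $X=G/P$ defined by a
grading
$$
\g=\g_{-1}\oplus\g_{0}\oplus\g_{1},\qquad \mathrm{Lie}(P)=\g_{-1}\oplus\g_{0}.
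$$
Let $o\in X$ be the base point. For $x\in X$, let $\fp_{x}\subset\g$ be its stabilizer and
let $\fn_{x}:=\fp_{x}^{\perp}$ be the nilradical of $\fp_{x}$. Then $\fn_{x}$ is
\emph{abelian}, and
$$
T_{x}X=\g/\fp_{x},\qquad T_{x}^{\ast}X=\fn_{x}.
$$
The vector field defined by $a\in\g$ is denoted by $a_{X}$.

Choose a Cartan subalgebra in $\g_{0}$ and a positive system containing the roots of
$\g_{1}$. An \emph{upper ideal} is a set $I$ of positive roots such that
$\alpha+\beta\in I$ whenever $\alpha\in I$, $\beta$ is a positive root and $\alpha+\beta$
is a root. In this case the product $e_{I}:=\bigwedge_{\alpha\in I}e_{\alpha}$ of root
vectors is a highest weight vector of $\wedge^{|I|}\g$.

\begin{thm}[Kostant \cite{Kos61}]\label{thm-Kostant}
The space of highest weight vectors of the $\g_{0}$-module $\wedge^{i}\g_{1}$ is spanned by
the $e_{I}$, where $I$ runs over the upper ideals consisting of $i$ roots of $\g_{1}$.
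\end{thm}

\subsection{The loop algebra}

Put $K:=\C((u))$ and
$$
\fd:=\g((u)),\qquad \fl:=\g[[u]],\qquad W_{0}:=u^{-1}\g[u^{-1}],\qquad
\langle a,b\rangle:=\mathrm{Res}_{u=0}\,\kappa(a,b)\,du.
$$
A subspace $V\subset\fd$ is \emph{Lagrangian} if $V^{\perp}=V$. Both $\fl$ and $W_{0}$ are
Lagrangian subalgebras, and the pairing identifies $\fl$ with the dual of $W_{0}$.
Hence the Chevalley--Eilenberg complex $(C^{\bullet},\delta)$ of $W_{0}$ with trivial
coefficients is
$$
C^{i}=\prod_{j\geq 0}C^{i}_{j},\qquad \delta(C^{i}_{j})\subset C^{i+1}_{j-1},
$$
where $C^{i}_{j}$ is the part of $\wedge^{i}\g[u]$ of total degree $j$ in $u$.
We call $j$ the \emph{order}. Note that $C^{i}_{0}=\wedge^{i}\g$, and that $C^{\bullet}$ is
a product of finite dimensional complexes. The Schouten bracket of $\wedge^{\bullet}\g[u]$
adds orders and extends to $C^{\bullet}$. Since $\g[u]$ is a Lie bialgebra with graded dual
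$W_{0}$, the differential $\delta$ is a derivation of this bracket; see
\cite{Dri86,LWX97}.

We view $s\in C^{2}$ as a skew-symmetric map $s:W_{0}\to\fl$ by
$s(v,v')=\langle sv,v'\rangle$. The Lagrangian complements of $\fl$ are exactly the graphs
$W_{s}:=\{v+sv\mid v\in W_{0}\}$. For $v_{1},v_{2},v_{3}\in W_{0}$ we have
$$
\big\langle[v_{1}+sv_{1},v_{2}+sv_{2}],v_{3}+sv_{3}\big\rangle
=\sum_{\mathrm{cyc}}\langle[v_{1},v_{2}],sv_{3}\rangle
+\sum_{\mathrm{cyc}}\langle[sv_{1},sv_{2}],v_{3}\rangle.
$$
The first sum is $\delta s$, and we fix the sign of the Schouten bracket so that the second
is $\frac{1}{2}[s,s]$. This gives the well-known criterion (cf. \cite{LWX97})
\begin{equation}\label{MC}
W_{s}\in\mathcal{W}(\g)\quad\Longleftrightarrow\quad \delta s+\tfrac{1}{2}[s,s]=0.
\end{equation}

The cohomology of $W_{0}$ is known. We state the result in the language of alcoves, as in
\cite{Kos04}.

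\begin{thm}[Garland--Lepowsky \cite{GL76}]\label{thm-GL}
Suppose that $\g$ is simple. Then $H^{i}(C^{\bullet})$ is a direct sum of irreducible
$\g$-modules, one for each dominant alcove that is separated from the fundamental alcove by
exactly $i$ affine root hyperplanes. If these hyperplanes are $\{\beta_{l}=n_{l}\}$,
$1\leq l\leq i$, with $\beta_{l}$ a positive root and $n_{l}\geq 1$, then the corresponding
summand has order $\sum_{l}(n_{l}-1)$.
\end{thm}

\section{Comparison of polyvector fields and Lie algebra cohomology}\label{comparison}

Let $X=G/P$ be a Hermitian symmetric space of compact type. Define
$$
\rho:C^{i}\longrightarrow H^{0}(X,\wedge^{i}\T_{X})
$$
by taking the component of order zero and applying the action map
$\wedge^{i}\g\to H^{0}(X,\wedge^{i}\T_{X})$. Then $\rho$ preserves Schouten brackets up to
sign. The value of $\rho(c)$ at $x$ is the restriction of the cochain $c$ to the subalgebra
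$u^{-1}\fn_{x}\subset W_{0}$. This subalgebra is abelian, and therefore
$\rho\circ\delta=0$. Our aim in this section is the following comparison.

\begin{thm}\label{thm-comparison}
If $X$ is admissible, then $\rho$ induces an isomorphism
$$
H^{i}(C^{\bullet})\stackrel{\simeq}{\longrightarrow}H^{0}(X,\wedge^{i}\T_{X})
$$
for $0\leq i\leq 3$.
\end{thm}

The proof is a count of highest weight vectors. It uses Kostant's relation between
dominant alcoves and abelian ideals \cite{Kos04}, in the following form.

\begin{lem}\label{lem-roots}
Suppose that $X$ is irreducible and admissible, and let $i\leq 3$.
\begin{itemize}
\item[(i)] Every upper ideal with $i$ elements consists of roots of $\g_{1}$.
\item[(ii)] The number of irreducible summands of $H^{i}(C^{\bullet})$ is at most the number
of upper ideals with $i$ elements.
\end{itemize}
\end{lem}

\begin{proof}
Let $\theta$ be the highest root. Any positive root $\alpha$ is joined to $\theta$ by a
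chain of roots in which each step adds a simple root. An upper ideal containing $\alpha$
thus has at least $\hgt\theta-\hgt\alpha+1$ elements. By Appendix \ref{appendix}, all roots
of height at least $\hgt\theta-2$ belong to $\g_{1}$. This proves (i).

Let $A$ be a dominant alcove separated from the fundamental one by $i$ hyperplanes.
Assume that one of them is $\{\beta=m\}$ with $m\geq 2$. Then $\theta\geq\beta>2$ on $A$.
By Appendix \ref{appendix}, we can write $\theta=\beta_{1}+\gamma_{1}=\beta_{2}+\gamma_{2}$
with four distinct positive roots. In each pair, one root is greater than $1$ on $A$.
Together with $\{\theta=1\}$ and $\{\theta=2\}$, this gives four separating hyperplanes,
which is impossible. So the separating hyperplanes are $\{\alpha=1\}$ for $\alpha$ in the
upper ideal $I_{A}:=\{\alpha\mid\alpha>1\textup{ on }A\}$. The ideal $I_{A}$ has $i$
elements and determines $A$. Now (ii) follows from Theorem \ref{thm-GL}.
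\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-comparison}]
By the K\"unneth formula on both sides, we may assume that $X$ is irreducible.
Let $N_{i}$ be the number of upper ideals with $i$ elements. For each such ideal $I$, the
vector $e_{I}\in C^{i}_{0}$ is a cocycle, because $\delta$ lowers the order.
By Lemma \ref{lem-roots}\,(i), the value of $\rho(e_{I})$ at $o$ is
$e_{I}\in\wedge^{i}\g_{1}=\wedge^{i}T_{o}X$. Hence the $\rho(e_{I})$ are $N_{i}$ linearly
independent highest weight vectors, and the image of $H^{i}(C^{\bullet})$ has at least
$N_{i}$ irreducible summands. By Lemma \ref{lem-roots}\,(ii), the map is injective.

The orbit of $o$ under the positive maximal unipotent subgroup of $G$ is dense in $X$.
So a highest weight vector of $H^{0}(X,\wedge^{i}\T_{X})$ is determined by its value at $o$,
and this value is a highest weight vector for $\g_{0}$. By Theorem \ref{thm-Kostant},
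$H^{0}(X,\wedge^{i}\T_{X})$ has at most $N_{i}$ irreducible summands. Hence the map is
also surjective.
\end{proof}

\section{Poisson structures and Lagrangian subalgebras}\label{lagrangian}

For $W=W_{s}\in\mathcal{W}(\g)$, we put $\pi_{W}:=\rho(s)$. Applying $\rho$ to \eqref{MC}
gives $[\pi_{W},\pi_{W}]=0$, so $\pi_{W}$ is a Poisson structure. In this section we
classify Poisson structures by solving \eqref{MC} order by order. We begin with the action
of $G_{1}=\exp(\ad u\fl)$.

\begin{lem}\label{lem-gauge}
Let $j\geq 0$, let $a\in u^{j+1}\fl$ have component $a_{j+1}\in C^{1}_{j+1}$, and put
$g=\exp(\ad a)$. If $gW_{s}=W_{s'}$, then $s'\equiv s-\delta a_{j+1}$ modulo terms of order
greater than $j$.
\end{lem}

\begin{proof}
Write $z=z_{+}+z_{-}$ according to $\fd=\fl\oplus W_{0}$. The projection onto $\fl$ along
$W_{s}$ is $p(z)=z_{+}-sz_{-}$, and the projection along $W_{s'}$ is $gpg^{-1}$.
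For $v,v'\in W_{0}$, put $z=g^{-1}v$ and $z'=g^{-1}v'$. Then
$$
s'(v,v')=-\langle p(z),z'\rangle=s(z_{-},z'_{-})-\langle z_{+},z'\rangle.
$$
The first term differs from $s(v,v')$ by terms of order at least $j+1$.
The part of the second term that is linear in $a$ equals
$\langle a,[v,v']\rangle=-(\delta a)(v,v')$, and the rest has order at least $2j+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-thm-2}]
By Lemma \ref{lem-gauge} with $j=0$, the structure $\pi_{W}$ depends only on the
$G_{1}$-orbit of $W$.

We first prove surjectivity. Let $\pi$ be a Poisson structure. By Theorem
\ref{thm-comparison}, there is $s_{0}\in\wedge^{2}\g$ with $\rho(s_{0})=\pi$.
Suppose that we have found $s_{l}\in C^{2}_{l}$ for $l\leq j$ such that, with
$\sigma=s_{0}+\cdots+s_{j}$, the cochain
$$
F:=\delta\sigma+\tfrac{1}{2}[\sigma,\sigma]
$$
has no component of order less than $j$. For $j=0$ this is no condition.
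The Jacobi identity gives $\delta F=\pm[F,\sigma]$, and the right-hand side has order at
least $j$. Comparing components of order $j-1$, we see that $F_{j}$ is a cocycle.
Moreover $\rho(F_{j})=0$. Indeed, this holds by definition if $j>0$, and
$\rho(F_{0})=\pm\frac{1}{2}[\pi,\pi]=0$. By Theorem \ref{thm-comparison} with $i=3$, there is
$s_{j+1}\in C^{2}_{j+1}$ with $\delta s_{j+1}=-F_{j}$. Adding $s_{j+1}$ to $\sigma$ removes
$F_{j}$ and otherwise changes $F$ only in orders greater than $j$.
By induction we obtain a solution $s=\sum_{j}s_{j}$ of \eqref{MC} with $\rho(s)=\pi$.

To prove injectivity, let $s$ and $s'$ be solutions of \eqref{MC} with $\rho(s)=\rho(s')$,
and assume that they agree in orders less than $j$. The component of order $j-1$ of
\eqref{MC} shows that $s_{j}-s'_{j}$ is a cocycle, and it lies in the kernel of $\rho$.
By Theorem \ref{thm-comparison} with $i=2$, we have $s_{j}-s'_{j}=\delta a$ for some
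$a\in u^{j+1}\g$. After replacing $W_{s}$ by $\exp(\ad a)W_{s}$, the two solutions agree in
orders at most $j$. The product of these transformations converges $u$-adically to an
element of $G_{1}$, which maps the original $W_{s}$ to $W_{s'}$ by Lemma \ref{lem-gauge}.
\end{proof}

\section{Leaf closures and degeneracy loci}\label{leaves}

We now use the subalgebra $W$ to control the symplectic leaves of $\pi_{W}$, and then
derive the dimension bound.

\subsection{Closures of symplectic leaves}

Throughout this subsection, $X=G/P$ is Hermitian symmetric of compact type,
$W=W_{s}\in\mathcal{W}(\g)$ and $\pi=\pi_{W}$. For $\xi\in\g$, write
$$
w_{\xi}:=u^{-1}\xi+s(u^{-1}\xi)=u^{-1}\xi+r(\xi)+O(u)\in W.
$$
Here $r:\g\to\g$ is the skew-symmetric map given by $s_{0}$. Thus, for $\xi\in\fn_{x}$, the
vector $\pi^{\sharp}(\xi)$ is the class of $r(\xi)$ in $\g/\fp_{x}$.

\begin{defn}
The \emph{lattice} of a point $x\in X$ is
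$$
L_{x}:=u^{-1}\fn_{x}\oplus\fp_{x}\oplus u\fl\subset\fd.
$$
\end{defn}

This is the usual realization of $X$ as a minuscule orbit in the affine Grassmannian.
We have $L_{gx}=gL_{x}$ for $g\in G$, and $L_{o}$ is the image of $\fl$ under the $K$-linear
automorphism of $\fd$ that multiplies $\g_{i}$ by $u^{i}$. Every $K$-linear automorphism of
the Lie algebra $\fd$ preserves $\kappa$, hence the pairing. So each $L_{x}$ is a Lagrangian
subalgebra and a free $\C[[u]]$-module, and it is its own normalizer in $\fd$.

\begin{lem}\label{lem-tangent}
The following statements hold.
\begin{itemize}
\item[(i)] For $c\in\g$, we have $c_{X}(x)\in\F_{x}$ if and only if $c\in W+L_{x}$.
More precisely, $c_{X}(x)=\pi^{\sharp}(\xi)$ with $\xi\in\fn_{x}$ if and only if
$c-w_{\xi}\in L_{x}$.
\item[(ii)] If $a\in\fl$ and $[a,W]\subset W$, then $a(0)_{X}\in\fh$.
\end{itemize}
\end{lem}

\begin{proof}
For $\xi\in\fn_{x}$ we have $w_{\xi}\equiv r(\xi)$ modulo $L_{x}$, and
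$L_{x}\cap\g=\fp_{x}$. This gives the second assertion of (i). If $c-w\in L_{x}$ with
$w\in W$, then $w\in u^{-1}\fn_{x}+\fl$, so that $w=w_{\xi}$ for some $\xi\in\fn_{x}$.
This gives the first assertion.

Let $\xi,\eta\in\fn_{x}$. Since $[\xi,\eta]=0$, we have
$[w_{\xi},w_{\eta}]\equiv u^{-1}\big([\xi,r(\eta)]+[r(\xi),\eta]\big)$ modulo $\fl$.
For $a$ as in (ii), it follows that
$$
0=\langle[a,w_{\xi}],w_{\eta}\rangle=\kappa\big(a(0),[\xi,r(\eta)]+[r(\xi),\eta]\big).
$$
The right-hand side is the value of $\ad_{a(0)}s_{0}\in\wedge^{2}\g$ on $(\xi,\eta)$.
As $x$ is arbitrary, $a(0)_{X}$ preserves $\pi$.
\end{proof}

The next proposition is the key step towards Theorem \ref{main-thm}.

\begin{prop}\label{prop-closure}
Let $Y$ be the Zariski closure of a symplectic leaf $S$ of $\pi_{W}$. Then, for a general
point $y\in Y$,
$$
T_{y}Y\subset\F_{y}+\fh(y).
$$
\end{prop}

\begin{proof}
Fix $x\in S$. We divide the proof into three steps.

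\emph{Step 1: an algebraic set of automorphisms.} Consider the vector space
$$
\mathcal{E}:=\{\phi\in u^{-2}\mathrm{End}(\g)[[u]]\mid\phi(W)\subset W\}
$$
of $K$-linear endomorphisms of $\fd$. When $\xi$ runs over a basis of $\g$, the $w_{\xi}$
form a $K$-basis of $\fd$. Each $\phi\in\mathcal{E}$ maps them into the finite dimensional
space $W\cap u^{-3}\fl$. Hence $\mathcal{E}$ is finite dimensional. Define
$$
\Gamma:=\{(\phi,\phi',y)\in\mathcal{E}\times\mathcal{E}\times X\mid
\phi\phi'=1,\ \phi\textup{ preserves the Lie bracket},\ \phi(L_{x})=L_{y}\}.
$$
Since the lattices are Lagrangian, the last condition may be replaced by
$\langle\phi(L_{x}),L_{y}\rangle=0$. The Laurent coefficients of $\phi$ are linear functions
on $\mathcal{E}$, so $\Gamma$ is Zariski closed. Observe also that
$u\fl\subset L_{y}\subset u^{-1}\fl$ for all $y$. Thus a $K$-linear map sending one lattice
into another automatically has a pole of order at most two.

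\emph{Step 2: the image of $\Gamma$ in $X$ contains a neighborhood of $x$ in $S$.}
Let $y(t)$ be a holomorphic disc in a small neighborhood of $x$ in $S$, with $y(0)=x$.
Choose a holomorphic map $g(t)\in G$ with $g(0)=1$ and $g(t)x=y(t)$.
The rank of $\pi$ is constant on $S$, so there is a holomorphic map $\xi(t)\in\fn_{y(t)}$
with $\dot{y}=\pi^{\sharp}(\xi)$. By Lemma \ref{lem-tangent}\,(i),
$$
l(t):=g^{-1}\big(w_{\xi}-\dot{g}g^{-1}\big)\in L_{x}.
$$
We solve the linear equation $\dot{\chi}=(\ad l)\chi$, $\chi(0)=1$, on each of the finite
dimensional Lie algebras $L_{x}/u^{j}L_{x}$. In the limit we get $\C[[u]]$-linear
automorphisms $\chi(t)$ of the Lie algebra $L_{x}$, which extend $K$-linearly to $\fd$.
Put $\phi:=g\chi$. Its Laurent coefficients are holomorphic in $t$, and
$$
\phi(t)L_{x}=L_{y(t)},\qquad \dot{\phi}=(\ad w_{\xi})\phi,\qquad\phi(0)=1.
$$
Every derivative of $\phi$ at $t=0$ is a noncommutative polynomial in operators $\ad w$
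with $w\in W$, so it preserves $W$. Consequently, for $w,w'\in W$, the holomorphic function
$\langle\phi(t)w,w'\rangle=\langle w,\phi(t)^{-1}w'\rangle$ vanishes identically.
As $W^{\perp}=W$, both $\phi(t)$ and $\phi(t)^{-1}$ preserve $W$. Therefore
$(\phi(t),\phi(t)^{-1},y(t))\in\Gamma$.

\emph{Step 3: tangent vectors.}
By Step 2 and Lemma \ref{lem-leaf}\,(i), the preimage of $Y$ in $\Gamma$ dominates $Y$.
Let $y\in Y$ be general and let $v\in T_{y}Y$. By generic smoothness, there is a holomorphic
arc $(\phi(t),\phi(t)^{-1},y(t))$ in $\Gamma$ with $y(0)=y$ and $\dot{y}(0)=v$.
The operator $\dot{\phi}(0)\phi(0)^{-1}$ is a derivation of the semisimple $K$-Lie algebra
$\fd$, so it equals $\ad b$ for some $b\in\fd$. It preserves $W$, because
$\dot{\phi}(0)\in\mathcal{E}$. Write $b=w+a$ with $w\in W$ and $a\in\fl$. Then
$[a,W]\subset W$, and so $a(0)_{X}\in\fh$ by Lemma \ref{lem-tangent}\,(ii).

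Choose $g(t)\in G$ with $g(0)=1$ and $g(t)y=y(t)$, and put $c:=\dot{g}(0)$, so that
$v=c_{X}(y)$. The automorphisms $g(t)^{-1}\phi(t)\phi(0)^{-1}$ preserve $L_{y}$.
Hence $b-c$ normalizes $L_{y}$, that is, $b-c\in L_{y}$. Since
$a-a(0)\in u\fl\subset L_{y}$, we obtain
$$
c-a(0)=w+(c-b)+(a-a(0))\in W+L_{y}.
$$
By Lemma \ref{lem-tangent}\,(i), we conclude that $v-a(0)_{X}(y)\in\F_{y}$.
\end{proof}

\subsection{Transverse volume forms}

The following obstruction is a special case of a result of Druel, Pereira, Pym and Touzet
\cite[\S\,4.2]{DPPT26}, which builds on work of Esteves and Kleiman \cite{EK03}.
We include a short proof of the case that we need.

\begin{prop}\label{prop-volume}
Let $(X,\pi)$ be a projective Poisson manifold of dimension $n$, and let $m\geq 1$ be such
that $H^{2m}(X,\CO_{X})=0$. Let $B\subsetneq Y\subset X$ be Zariski closed sets such that
$U:=Y\setminus B$ is a connected manifold of dimension $2m+q$ and a union of leaves of
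dimension $2m$. Suppose that $U$ carries a closed, nowhere vanishing holomorphic $q$-form
$\nu$ which is annihilated by contraction with vectors tangent to the leaves.
Then $B$ is non-empty and $\dim B\geq 2m-1$.
\end{prop}

\begin{proof}
Assume that $B$ is empty or $\dim B\leq 2m-2$, and put $X^{\circ}:=X\setminus B$.
Let $\Omega$ be the holomorphic volume form on $U$ such that
$\eta\wedge\nu=\langle\eta,\pi^{m}\rangle\,\Omega$ for every $(2m,0)$-form $\eta$.
As $U$ is a closed submanifold of $X^{\circ}$, the formula
$$
\tau(\beta):=\int_{U}\Omega\wedge\beta\wedge\bar{\nu},
$$
for compactly supported $(0,2m)$-forms $\beta$, defines a current of bidegree $(n,n-2m)$ on
$X^{\circ}$. It is $\bar{\partial}$-closed since $d\nu=0$. By Scheja's theorem \cite{Sch61},
removing an analytic set of codimension at least $i+2$ does not change the $i$-th cohomology
of a locally free sheaf. Together with Serre duality, this gives
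$$
H^{n-2m}(X^{\circ},\Omega^{n}_{X})\cong H^{n-2m}(X,\Omega^{n}_{X})
\cong H^{2m}(X,\CO_{X})^{\ast}=0.
$$
Hence $\tau(\beta)=0$ for every $\bar{\partial}$-closed $\beta$ with compact support in
$X^{\circ}$.

Embed $X$ in a projective space with homogeneous coordinates $z$ and Fubini--Study form
$\omega=dd^{c}\log\|z\|^{2}$, and fix $y\in U$. Since $\dim B<2m$, there are linear forms
$\ell_{1},\ldots,\ell_{2m}$ that vanish at $y$ and have no common zero on $B$. Put
$$
\varphi:=\log\big(|\ell_{1}|^{2}+\cdots+|\ell_{2m}|^{2}\big)-\log\|z\|^{2}.
$$
Where $\varphi$ is finite, the form $\omega+dd^{c}\varphi$ is pulled back from
$\mathbb{P}^{2m-1}$, so it is semipositive of rank less than $2m$.
Choose $M$ with $\varphi>-M$ on $B$, and a smooth convex function $f$ on $\mathbb{R}$ with
$f(t)=t$ for $t\geq-M$ and $f$ constant near $-\infty$. Then $0\leq f'\leq 1$, and
$$
\omega':=\omega+dd^{c}f(\varphi)
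=(1-f')\,\omega+f'\,(\omega+dd^{c}\varphi)+f''\,d\varphi\wedge d^{c}\varphi
$$
is a smooth closed semipositive form on $X$. It equals $\omega$ near $y$, while
$(\omega')^{2m}$ vanishes near $B$.

Let $\beta$ be the $(0,2m)$-form obtained by contracting $(\omega')^{2m}$ with $\pi^{m}$.
It has compact support in $X^{\circ}$, and it is $\bar{\partial}$-closed because $\pi$ is
holomorphic. As $\pi$ is tangent to $U$, the definition of $\Omega$ gives
$$
(\sqrt{-1})^{q^{2}}\,\tau(\beta)
=\int_{U}(\omega')^{2m}\wedge(\sqrt{-1})^{q^{2}}\nu\wedge\bar{\nu}>0.
$$
This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{main-thm}}

It remains to combine the two propositions on a minimal leaf closure.

\begin{proof}[Proof of Theorem \ref{main-thm}]
If no leaf has dimension greater than $2k$, then $D_{2k}(\pi)=X$ has dimension
$n\geq 2k+1$. So it suffices to prove the second assertion. Let $Z$ be the Zariski closure
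of a leaf of dimension greater than $2k$. Among all leaves in $Z$ of dimension greater than
$2k$, choose one whose Zariski closure $Y$ has minimal dimension. Put
$$
B:=Y\cap D_{2k}(\pi),\qquad U:=Y\setminus B.
$$
By Lemma \ref{lem-leaf} and minimality, $U$ is a union of leaves, each of which is Zariski
dense in $Y$. Therefore:
\begin{itemize}
\item[$(\ast)$] a Zariski closed subset of $U$ which is a union of leaves is empty or equal
to $U$.
\end{itemize}
In particular, $U$ is smooth, and $\pi$ has constant rank $2m\geq 2k+2$ on $U$.
Write $\dim U=2m+q$.

By Theorem \ref{main-thm-2}, we have $\pi=\pi_{W}$ for some $W\in\mathcal{W}(\g)$.
Proposition \ref{prop-closure} then provides a point $y\in U$ and fields
$a_{1},\ldots,a_{q}\in\fh$ whose values at $y$ lie in $T_{y}U$ and form a basis of
$T_{y}U/\F_{y}$. By Lemma \ref{lem-leaf}\,(iii), the set of points of $U$ where $a_{i}$ is
tangent to $U$ is a union of leaves. It is Zariski closed and contains $y$, so it equals $U$
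by $(\ast)$. In the same way, the set where $a_{1},\ldots,a_{q}$ are linearly dependent
modulo $\F$ is empty.

Let $\F^{\perp}\subset\Omega^{1}_{U}$ be the conormal bundle of the leaves, and let $\nu$ be
the section of $\wedge^{q}\F^{\perp}$ with $\nu(a_{1},\ldots,a_{q})=1$; if $q=0$, we take
$\nu=1$. A Hamiltonian field $H_{f}$ preserves $\F^{\perp}$, and each $[H_{f},a_{i}]$ is
tangent to the leaves. Hence $\iota_{H_{f}}d\nu=L_{H_{f}}\nu=0$.
Thus $d\nu$ is a section of $\wedge^{q+1}\F^{\perp}=0$, and $\nu$ is closed.

Since $X$ is Fano, we have $H^{2m}(X,\CO_{X})=0$. Proposition \ref{prop-volume} now yields
$$
\dim\big(Z\cap D_{2k}(\pi)\big)\geq\dim B\geq 2m-1\geq 2k+1,
$$
as required.
\end{proof}

\section{Examples}\label{examples}

We conclude with a consequence of the classification and two examples which show the
limits of the statements above.

\subsection{Grassmannians}

\begin{example}
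The set $\mathcal{W}(\g)/G_{1}$ does not involve the parabolic subgroup.
So Theorem \ref{main-thm-2} identifies the Poisson structures on all the Grassmannians
$\Gr(d,N)$, $3\leq d\leq N-3$, with one another. Moreover, $\pi_{W}$ is defined on every
Hermitian symmetric space of $G$. Hence a Poisson structure on one of these Grassmannians
canonically induces a Poisson structure on $\Gr(e,N)$ for every $1\leq e\leq N-1$.
The proof of Theorem \ref{main-thm} uses admissibility only to write $\pi=\pi_{W}$, so the
induced structures also satisfy Bondal's conjecture.
\end{example}

\begin{example}\label{ex-gr2}
Theorem \ref{main-thm-2} fails for $\Gr(2,N)$, $N\geq 5$. In terms of elementary matrices,
put
$$
s_{0}:=E_{12}\wedge E_{13}+E_{24}\wedge E_{15}\in\wedge^{2}\mathfrak{sl}_{N}.
$$
The only non-zero bracket among these four matrices is $[E_{12},E_{24}]=E_{14}$, so
$$
[s_{0},s_{0}]=\pm 2\,E_{13}\wedge E_{14}\wedge E_{15}.
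$$
At a subspace $V\in\Gr(d,N)$, the fields defined by the $E_{1j}$ are maps $V\to\C^{N}/V$
with image in the span of $e_{1}$, so they span a space of dimension at most $d$.
Hence $s_{0}$ defines a Poisson structure $\pi$ on $\Gr(2,N)$. It does not define one on
$\Gr(3,N)$, as one sees at $V=\langle e_{3},e_{4},e_{5}\rangle$.

Suppose that $\pi=\pi_{W_{s'}}$ with $W_{s'}\in\mathcal{W}(\mathfrak{sl}_{N})$.
The proof of Theorem \ref{thm-comparison} for $i=2$ applies to $\Gr(2,N)$, since the roots
of height at least $\hgt\theta-1$ still belong to $\g_{1}$. So $s'_{0}-s_{0}$ is a
coboundary. Then $s_{0}$ and $s'$ define the same bi-vector field on $\Gr(3,N)$, and this
field is Poisson, a contradiction.
\end{example}

\subsection{Non-algebraic leaves}

\begin{example}
If $X$ is admissible and $\fh=0$, Proposition \ref{prop-closure} shows that every leaf has
the same dimension as its Zariski closure. In general the term $\fh(y)$ cannot be omitted.
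Let $T\subset G$ be a maximal torus, and let $a,b\in\mathrm{Lie}(T)$ be very general.
Then $\pi=a_{X}\wedge b_{X}$ is a Poisson structure of rank two. Its general leaf is Zariski
dense in a $T$-orbit, whose dimension is $\mathrm{rank}\,G\geq 3$.
\end{example}

\appendix
\section{Roots of large height}\label{appendix}

We use Bourbaki's notation. For each irreducible admissible space, the table lists the
roots of $\g_{1}$ and all roots of height at least $\hgt\theta-2$.
In every row, the roots in the last column belong to $\g_{1}$.

\begin{center}
\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|}
\hline
$X$ & roots of $\g_{1}$ & roots of height $\geq\hgt\theta-2$\\ \hline
$\Gr(d,N)$, $3\leq d\leq N-3$ & $\varepsilon_{i}-\varepsilon_{j}$, $i\leq d<j$
& $\varepsilon_{i}-\varepsilon_{j}$, $(i-1)+(N-j)\leq 2$\\ \hline
$\mathrm{LG}(N,2N)$, $N\geq 3$ & $\varepsilon_{i}+\varepsilon_{j}$, $i\leq j$
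& $2\varepsilon_{1}$, $\varepsilon_{1}+\varepsilon_{2}$, $2\varepsilon_{2}$,
$\varepsilon_{1}+\varepsilon_{3}$\\ \hline
$\mathrm{OG}(N,2N)$, $N\geq 5$ & $\varepsilon_{i}+\varepsilon_{j}$, $i<j$
& $\varepsilon_{1}+\varepsilon_{2}$, $\varepsilon_{1}+\varepsilon_{3}$,
$\varepsilon_{1}+\varepsilon_{4}$, $\varepsilon_{2}+\varepsilon_{3}$\\ \hline
$E_{6}/P_{1}$ & coefficient $1$ at $\alpha_{1}$
& $\theta$, $\theta-\alpha_{2}$, $\theta-\alpha_{2}-\alpha_{4}$\\ \hline
$E_{7}/P_{7}$ & coefficient $1$ at $\alpha_{7}$
& $\theta$, $\theta-\alpha_{1}$, $\theta-\alpha_{1}-\alpha_{3}$\\ \hline
\end{tabular}
\end{center}

\medskip
Two decompositions of $\theta$ into positive roots, involving four distinct roots, are as
follows:
\begin{itemize}
\item[(1)] in type $A_{N-1}$,
$\theta=(\varepsilon_{1}-\varepsilon_{j})+(\varepsilon_{j}-\varepsilon_{N})$ for $j=2,3$;
\item[(2)] in type $C_{N}$,
$\theta=(\varepsilon_{1}+\varepsilon_{j})+(\varepsilon_{1}-\varepsilon_{j})$ for $j=2,3$;
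\item[(3)] in type $D_{N}$,
$\theta=(\varepsilon_{1}+\varepsilon_{j})+(\varepsilon_{2}-\varepsilon_{j})$ for $j=3,4$;
\item[(4)] in type $E_{6}$, $\theta=(\theta-\gamma)+\gamma$ for
$\gamma=\alpha_{2},\ \alpha_{2}+\alpha_{4}$;
\item[(5)] in type $E_{7}$, $\theta=(\theta-\gamma)+\gamma$ for
$\gamma=\alpha_{1},\ \alpha_{1}+\alpha_{3}$.
\end{itemize}

\end{document}
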